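\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\dnw}{{\downarrow}}
\newcommand{\res}{{\restriction}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\two}{\mathbf{2}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tm}{\mathsf{t}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\fr}{\mathrm{f}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
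\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\crita}{crit}
\newcommand{\crit}[2]{\crita({#1};{#2})}

\begin{document}

\title[Critical points and the continuum]{Critical points of varieties of bounded lattices and the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For varieties $\cV$ and $\cW$, let $\crit{\cV}{\cW}$ be the least size of a semilattice that occurs as the semilattice of compact congruences of a member of $\cV$ but of no member of $\cW$. We construct two varieties of bounded lattices whose critical point is $(2^{\aleph_0})^+$. The first of them is generated by $M_3$. Hence the statement that every critical point between varieties of bounded lattices is at most $\aleph_2$ or equal to $\infty$ implies the Continuum Hypothesis, and each $\aleph_n$ with $n\ge3$ is consistently such a critical point. We also prove that if the simple members of a lattice variety $\cW$ have at most $\lambda\ge\aleph_1$ elements, and a lattice variety $\cV$ lies neither in $\cW$ nor in its dual, then $\crit{\cV}{\cW}\le\lambda^+$, with a bounded witness. Our example attains this bound.
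\end{abstract}

\maketitle

\section{Introduction}

Let $\Con A$ be the congruence lattice of an algebra $A$, and let $\Conc A$ be the $(\vee,0)$-semilattice of its compact elements. An algebra $A$ is a \emph{lifting} of a semilattice $D$ if $\Conc A\cong D$. The \emph{critical point} $\crit{\cV}{\cW}$ of two varieties is the least cardinality of a semilattice with a lifting in $\cV$ and none in $\cW$; it is $\infty$ if there is no such semilattice. For a variety $\cV$ of lattices, $\cV^{\mathrm d}$ is the dual variety, and $\cV^{0,1}$ is the variety of bounded members of $\cV$, with the bounds as constants. We write $\cM_n$ for the variety generated by the lattice $M_n$ of length two with $n$ atoms.

The possible values of critical points between lattice varieties are the subject of Problem~5 of T\r{u}ma and Wehrung~\cite{TW}. Results of M.~Plo\v s\v cica \cite{P00,P03} give $\crit{\cM_m^{0,1}}{\cM_n^{0,1}}=\aleph_2$ for $m>n\ge3$. In~\cite{G1}, P.~Gillibert obtains the value $\aleph_1$, and proves that a critical point between finitely generated congruence-distributive varieties is either below $\aleph_\omega$ or equal to $\infty$ (see also~\cite{GW}). He leaves open whether some $\aleph_n$ with $n\ge3$ occurs for lattices.

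Later work pointed towards a negative answer. In~\cite{G3} the bound is lowered to $\aleph_2$ for a large class of locally finite varieties. For lattices, the strongest published result is the following theorem of Gillibert~\cite{G2}: \emph{if every simple member of $\cW$ has a prime interval, and $\cV$ is contained in neither $\cW$ nor $\cW^{\mathrm d}$, then $\crit{\cV^{0,1}}{\cW}\le\aleph_2$.}

We prove that the $\aleph_2$ bound cannot be extended, in ZFC, to all $\cW$. Our main result (Theorem~\ref{T:main}) provides a lattice variety $\cW$ such that
\[
\crit{\cM_3^{0,1}}{\cW^{0,1}}=\crit{\cM_3^{0,1}}{\cW}=(2^{\aleph_0})^+.
\]
If $2^{\aleph_0}=\aleph_2$, this critical point is $\aleph_3$, and in other models it exceeds $\aleph_\omega$. Two limitations should be noted. The first variety has the bounds in its signature, and under the Continuum Hypothesis the value is $\aleph_2$.

Informally, the continuum appears for the following reason.
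\begin{quote}\em
A variety that omits $M_3$ can still reproduce the congruences of a free lattice of $\cM_3^{0,1}$, provided that its simple members have room to keep the generators apart.
\end{quote}
Section~\ref{S:upper} shows that this room is necessary, for arbitrary lattice varieties. Section~\ref{S:frame} introduces a finite lattice that does not generate $M_3$, but imitates it two atoms at a time. From this lattice we build, in Sections~\ref{S:tree} and~\ref{S:lift}, a lattice with operators that has the congruences of the free algebra of $\cM_3^{0,1}$ on $2^{\aleph_0}$ generators. The operators are eliminated in Section~\ref{S:T}. In Section~\ref{S:simple} we show that the simple members of the resulting variety have at most $2^{\aleph_0}$ elements.

Several ideas are borrowed. Attaching a finite chain to each free generator and then applying a free set theorem goes back to~\cite{PTW}, and the last step of the proof of Theorem~\ref{T:upper} is a variant of the chain diagram argument of~\cite{G2}. Gluing in order to identify congruences is a method of E.\,T.~Schmidt (see, e.g.,~\cite{Sch}). Lemma~\ref{L:free} belongs to the theory of products of lattice varieties~\cite{GK}. The use of the Erd\H os--Rado Theorem to bound simple algebras is in the spirit of~\cite{MS}.

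\section{Basic concepts}\label{S:basic}

We denote by $\two$ the two-element lattice and by $A$ the set of atoms of $M_3$. For an element $p$ of a poset, $\dnw p$ is the set of all elements below or equal to $p$. Besides the $\Delta$-system Lemma and J\'onsson's Lemma~\cite{J}, we use the following known results.
\begin{enumerate}
\item[(F1)] (Hajnal and M\'at\'e~\cite{HM}; see also~\cite{EHMR}.) Let $f$ map the two-element subsets of $\omega_2$ to finite subsets of $\omega_2$. There are arbitrarily large finite sets $H\subseteq\omega_2$ such that $f(P)\cap H\subseteq P$ for every two-element $P\subseteq H$.
\item[(F2)] (Erd\H os and Rado, see~\cite{EHMR}.) Every coloring of the two-element subsets of $(2^{\aleph_0})^+$ by natural numbers has an infinite homogeneous set.
\item[(F3)] (Hewitt, Marczewski, and Pondiczery, see~\cite{En}.) If $\card X\le2^{\aleph_0}$ and $Y$ is finite and nonempty, there is a sequence of maps $X\to Y$ such that every finite partial map from $X$ to $Y$ extends to one of them.
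\item[(F4)] (See~\cite{Gr}.) A \emph{translation of length at most $n$} of a lattice is a composite of at most $n$ maps $y\mapsto y\vee c$ or $y\mapsto y\wedge c$. We say that $[a,b]$ \emph{$n$-controls} $[c,d]$ if there is a chain $c=c_0\le\dots\le c_k=d$ in which every pair $(c_{i-1},c_i)$ is the image of $(a,b)$ under such a translation. The pair $(c,d)$ belongs to $\Theta(a,b)$ if and only if this holds for some $n$.
\end{enumerate}

A lattice \emph{omits $M_3$} if none of its sublattices has $M_3$ as a homomorphic image.

\begin{lemma}\label{L:free}
A lattice $C$ omits $M_3$ in each of the following cases.
\begin{enumerate}
\item There is a homomorphism $h\colon C\to C'$ such that $C'$ and all classes of $\ker h$ omit $M_3$.
\item The lattice $C$ is the union of an ideal and a filter that omit $M_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\pi$ maps a sublattice $C_0$ of $C$ onto $M_3$.

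(1) The relation $\setm{(\pi x,\pi y)}{x,y\in C_0,\ hx=hy}$ is a reflexive and symmetric sublattice of $M_3^2$. It is not the diagonal, as $\pi$ does not factor through $h$. Applying translations, we see that it contains all covering pairs, hence also $(0,1)$. So there are $x,y\in C_0$ with $hx=hy$, $\pi x=0$, and $\pi y=1$. The interval $[x\wedge y,x\vee y]$ of $C_0$ lies in one class of $\ker h$ and is mapped onto $M_3$, a contradiction.

(2) The traces on $C_0$ of the ideal and of the filter are mapped to an ideal and a filter of $M_3$ (possibly empty). Both are proper, so each contains at most one atom. Yet they cover $M_3$, a contradiction.
\end{proof}

In particular, omitting $M_3$ is preserved by finite products.

\section{Varieties with small simple members}\label{S:upper}

\begin{theorem}\label{T:upper}
Let $\cV$ and $\cW$ be varieties of lattices, let $\lambda\ge\aleph_1$, and let $F$ be the free algebra of $\cV^{0,1}$ on a set $X$ of cardinality $\lambda^+$. Assume that every simple member of $\cW$ has at most $\lambda$ elements. If $\Conc F$ has a lifting in $\cW$, then $\cV\subseteq\cW$ or $\cV\subseteq\cW^{\mathrm d}$.
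\end{theorem}

\begin{proof}
We may assume that $\cV$ is nontrivial. Let $L\in\cW$ and let $\xi\colon\Con F\to\Con L$ be an isomorphism. A \emph{valuation} is a map $v$ from $X$ to a nontrivial member of $\cV^{0,1}$. It extends to $F$, and we denote by $\equiv_v$ the congruence $\xi(\ker v)$. For $a,b\in L$, the congruence $\xi^{-1}\Theta(a,b)$ is finitely generated. So there is a finite set of equations such that $a\equiv_vb$ if and only if $v$ satisfies them. Let $\supp(a,b)$ be the set of their variables. If $p\colon X\to\two$, then $L/{\equiv_p}$ is simple, so it has at most $\lambda$ elements.

\emph{Step 1: chains.} Let $p_1$ be the constant valuation $1$, and pick $a<b$ with $a\not\equiv_{p_1}b$. For $x\in X$, the join $\Theta(0,x)\vee\Theta(x,1)$ is the largest congruence of $F$. Hence there is a chain $a=z_0^x\le\dots\le z_n^x=b$ such that $(z_{i-1}^x,z_i^x)$ belongs to $\xi\Theta(0,x)$ for odd $i$, and to $\xi\Theta(x,1)$ for even $i$.

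We shrink $X$ several times, to a subset $X'$ of cardinality $\lambda^+$. First we arrange that $n$ does not depend on $x$, and that $z_i^x\equiv_{p_1}c_i^1$ for all $i$, where $(c_i^1)_{i\le n}$ is a fixed one of the chains. Next we arrange that the sets
\[
Y_x=\set{x}\cup\supp(a,b)\cup\bigcup_i\supp(z_i^x,c_i^1)
\]
form a $\Delta$-system, with root $R_1$, and that $x\notin R_1$. Let $p_0$ be the characteristic function of $R_1$. We arrange that $z_i^x\equiv_{p_0}c_i^0$ for another fixed chain $(c_i^0)_{i\le n}$, and that the sets
\[
Y'_x=Y_x\cup\bigcup_i\supp(z_i^x,c_i^0)\cup\bigcup_{i,j,\eps,\eps'}\supp(c_i^\eps,c_j^{\eps'})
\]
form a $\Delta$-system, with root $R$. After discarding finitely many $x$, the \emph{petal} $P_x=Y'_x-R$ contains $Y_x-R_1$, and so it contains $x$.

Call a valuation \emph{admissible} if it agrees with $p_0$ on $R$ and is constant on each petal. Let $p\colon X\to\two$ be admissible and let $x\in X'$. If $p(x)=1$ then $p$ agrees with $p_1$ on $Y_x$. If $p(x)=0$ then $p$ agrees with $p_0$ on $Y'_x$. Therefore
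\begin{equation}\label{E:const}
z_i^x\equiv_pc_i^{p(x)},\quad\text{for all }i\le n.
\end{equation}

\emph{Step 2: one element for each generator.} All admissible valuations induce the same relation $\equiv$ on the elements $c_i^\eps$. We have $a\not\equiv b$, as $\supp(a,b)\subseteq R_1$. By~\eqref{E:const}, $c_{i-1}^0\equiv c_i^0$ for odd $i$, and $c_{i-1}^1\equiv c_i^1$ for even $i$. Take the least $i$ such that $c_i^0$ and $c_i^1$ are not both congruent to $a$. Then exactly one of them is, so their classes form a two-element chain. Replacing $L$ and $\cW$ by their duals if necessary, we may assume that the class of $c_i^0$ is the smaller one. Put $e_x=z_i^x$. For every admissible $p\colon X\to\two$, the class of $e_x$ modulo $\equiv_p$ is the element $p(x)$ of this copy of $\two$.

\emph{Step 3: embedding finite pieces of $\cV$.} Choose $\aleph_2$ disjoint triples of distinct elements of $X'$. For two such triples $\beta\ne\gamma$, let $Y(\beta,\gamma)$ be the union of the sets $\supp(e_x\circ e_y,e_z)$, for $x,y,z$ occurring in $\beta$ or $\gamma$ and $\circ\in\set{\vee,\wedge}$. By (F1) there are arbitrarily large finite sets $H$ of triples such that, for distinct $\beta,\gamma,\delta\in H$, the set $Y(\beta,\gamma)$ meets no petal of a member of $\delta$.

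Let $K_0$ be a finite subset of a nontrivial $K\in\cV^{0,1}$. Choose distinct triples $\beta(k,l,\circ)\in H$, for $k,l\in K_0$ and $\circ\in\set{\vee,\wedge}$. Let $v\colon X\to K$ be the admissible valuation that sends $\beta(k,l,\circ)$ to $(k,l,k\circ l)$, and vanishes outside $R$ and the petals of these triples.

Suppose that $v$ maps two of the triples, $\beta$ and $\gamma$, into a distributive $0,1$-sublattice $D$ of $K$. Then $v$ maps $Y(\beta,\gamma)$ into $D$. For every $0,1$-homomorphism $\chi\colon D\to\two$, the map $\chi\circ v$ agrees with an admissible two-valued valuation on $Y(\beta,\gamma)$, $\beta$, and $\gamma$. These $\chi$ separate the points of $D$. So Step~2 gives, for $x,y,z$ in $\beta$ or $\gamma$,
\begin{equation}\label{E:transfer}
e_x\circ e_y\equiv_ve_z\quad\Longleftrightarrow\quad v(x)\circ v(y)=v(z).
\end{equation}

Let $h(k)$ be the class of $e_x$ modulo $\equiv_v$, where $x$ is the first member of $\beta(k,k,\vee)$. Any two elements of $K$ generate a distributive $0,1$-sublattice. So~\eqref{E:transfer} shows that $h$ is one-to-one. If $k\circ l\in K_0$, apply~\eqref{E:transfer} to $\beta(k,l,\circ)$ and $\beta(m,m,\vee)$, for $m=k$, $l$, $k\circ l$ in turn. This gives $h(k)\circ h(l)=h(k\circ l)$. Thus every finite partial sublattice of $K$ embeds into a quotient of $L$, and so $K\in\cW$. As finitely generated lattices are bounded, $\cV\subseteq\cW$.
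\end{proof}

\section{A finite substitute for $M_3$}\label{S:frame}

Let $\Sigma=\set{1,2,3,4,\fr_0,\fr_1}$ be the poset defined by the relations
\[
1<2<3<4,\qquad \fr_1<\fr_0,\qquad \fr_1<4.
\]
Its elements are called \emph{states}, and those of $\Sigma_{\fr}=\set{\fr_0,\fr_1}$ are \emph{free}. The \emph{type} $\tau(\sigma)$ is $1$ for $\sigma\in\set{1,3,\fr_1}$, and $0$ for $\sigma\in\set{2,4,\fr_0}$. For states of type $1$, put $\fr_1*\fr_1=\fr_0$, $1*1=2$, and $\sigma*\sigma'=4$ in all other cases. Thus $\sigma*\sigma'$ has type $0$ and is greater than both $\sigma$ and $\sigma'$.

For $t\in\mathbb{Z}/18$, let $\eta_t$ be $\fr_1$ if $0\le t\le5$, be $1$ if $6\le t\le11$, and be $3$ if $12\le t\le17$. Let $U$ be the set of all pairs $(t,\pi)$, where $t\in\mathbb{Z}/18$ and $\pi\colon\mathbb{Z}/3\to A$ is a bijection. The \emph{neighbors} of $(t,\pi)$ are $(t\pm1,\pi)$, so $U$ consists of six cycles. The \emph{leading atom} of $(t,\pi)$ is $\pi(t)$. For $k\in A$, define $\st_k\colon U\to\Sigma$ by
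\[
\st_k(t,\pi)=\eta_t,\quad \st_k(t+1,\pi)=\st_k(t+2,\pi)=\eta_t*\eta_{t+3},\qquad\text{whenever }\pi(t)=k.
\]
A point is \emph{free} if its three states are free. The following facts are immediate.
\begin{enumerate}
\item[(U1)] The state $\st_k(c)$ has type $1$ if and only if $k$ is the leading atom of $c$.
\item[(U2)] If $k$ is not the leading atom of $c$, then one neighbor of $c$ has leading atom $k$ and a strictly smaller value of $\st_k$. The other neighbor has the same value of $\st_k$ as $c$.
\item[(U3)] The states of $(8,\pi)$ lie in $\set{1,2}$. Those of $(14,\pi)$ and $(15,\pi)$ lie in $\set{3,4}$.
\item[(U4)] The points $(2,\pi)$ are free. So every atom leads some free point.
\end{enumerate}

A subset $Y$ of $U$ is \emph{closed} if it contains every point whose two neighbors are in $Y$. The join of closed sets $Y$ and $Y'$ is obtained by adding to $Y\cup Y'$ the points with both neighbors in $Y\cup Y'$. One step suffices, since two added points are never neighbors. Let $S$ be the set of all closed $Y$ such that, for every $\pi$,
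\begin{equation}\label{E:S}
(14,\pi)\in Y\text{ or }(15,\pi)\in Y\quad\Longrightarrow\quad(8,\pi)\in Y.
\end{equation}
If $Y\vee Y'$ contains one of two neighboring points, then so does $Y\cup Y'$. Hence $S$ is a sublattice of the lattice of closed sets, with bounds $0=\es$ and $1=U$.

\begin{lemma}\label{L:Sfree}
The lattice $S$ omits $M_3$.
\end{lemma}

\begin{proof}
The lattice $S$ is a product of six factors, one for each cycle. By~\eqref{E:S}, each factor is the union of the ideal defined by $14,15\notin Y$ and the filter defined by $8\in Y$. By Lemma~\ref{L:free}, it suffices to treat a lattice $C$ of closed subsets of one cycle on which the membership of some point $t$ is constant.

On such a lattice, membership of $t+1$ is a homomorphism to $\two$. Indeed, if $t+1$ were added when forming $Y\vee Y'$, then $t+2$ would belong to $Y$, say, and $t$ to both sets, so $t+1\in Y$. Going round the cycle and applying Lemma~\ref{L:free}(1) at each point, we end with one-element lattices.
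\end{proof}

For $k\in A$ and a lower subset $D$ of $\Sigma$, put $[k:D]=\setm{c\in U}{\st_k(c)\in D}$. Let $J$ be the disjoint union of $A\times\set{0,1}$ and $S-\set{0}$. We define isotone, bound-preserving maps $\rho_j\colon S\to\set{0,1}\subseteq S$, for $j\in J$, by
\begin{align*}
\rho_{(k,\eps)}(Y)=1&\ \Longleftrightarrow\ Y\text{ contains a free point }c\text{ with }\st_k(c)=\fr_\eps,\\
\rho_{Y_0}(Y)=1&\ \Longleftrightarrow\ Y_0\subseteq Y.
\end{align*}

\begin{lemma}\label{L:cells}
Let $k\ne l$ in $A$, and call \emph{cell} any point with leading atom $k$ or $l$. There is a $0,1$-sublattice $S_{kl}=S_{lk}$ of $S$ with the following properties.
\begin{enumerate}
\item The map $D\mapsto[k:D]$ is a $0,1$-lattice homomorphism into $S_{kl}$.
\item Membership of a cell is a $0,1$-homomorphism $S_{kl}\to\two$, and these homomorphisms separate the elements of $S_{kl}$.
\item If $c$ is a free cell, $\st_k(c)=\fr_\eps$, and $Y\in S_{kl}$, then $\rho_{(k,\eps)}(Y)=1$ if and only if $c\in Y$.
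\end{enumerate}
\end{lemma}

\begin{proof}
For a lower subset $G$ of $\Sigma^2$, let $\widehat G$ consist of the cells $c$ with $(\st_k(c),\st_l(c))\in G$, and of the non-cells both of whose neighbors are such cells. Every cell has a neighbor that is not a cell, so $\widehat G$ is closed. The map $G\mapsto\widehat G$ clearly preserves bounds, meets, and joins. Let $S_{kl}$ be its range; then (2) holds. By (U2), it sends $D\times\Sigma$ to $[k:D]$ and $\Sigma\times D$ to $[l:D]$. These sets generate $S_{kl}$, and they satisfy~\eqref{E:S} by (U3). This proves $S_{kl}\subseteq S$ and~(1).

For (3), let $Y=\widehat G$ contain a free point $c'$ with $\st_k(c')=\fr_\eps$. If $c'$ is a cell, it has the same pair of states as $c$. Otherwise $\eps=0$, and by (U2) the neighbor of $c'$ led by $l$ is a cell of $Y$ with the same pair $(\fr_0,\fr_1)$ as $c$. In both cases $c\in Y$. The converse is trivial.
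\end{proof}

The group $\Aut M_3$ acts on $U$ by $\alpha(t,\pi)=(t,\alpha\pi)$, hence on $S$ and on $J$. We have $\alpha[k:D]=[\alpha k:D]$ and $\rho_{\alpha j}(\alpha Y)=\rho_j(Y)$.

\section{An algebra of functions on a tree}\label{S:tree}

For $i\in\set{1,3}$, let $\varphi_i\colon\Sigma\to\Sigma$ send $\fr_1$ to $i$ and $\fr_0$ to $i+1$, and fix the other states. The monoid $\Phi=\set{\mathrm{id},\varphi_1,\varphi_3}$ consists of isotone, type-preserving maps, and
\begin{equation}\label{E:strict}
\sigma<i\ \Longrightarrow\ \varphi(\sigma)<i,\qquad\text{for all }\varphi\in\Phi,\ \sigma\in\Sigma,\ i\in\set{1,2,3,4}.
\end{equation}
Let $\Gamma=\Phi^A\cup\set{\sharp}$, where $\sharp$ is a new letter, and let $o\in\Phi^A$ be the constant map with value $\mathrm{id}$. Let $N$ be the tree of all finite words on $\Gamma$, where $w\le u$ means that $w$ is a prefix of $u$. Its elements are \emph{nodes}, and its root is $\es$. We denote by $w^-$ the parent of $w$, with $\es^-=\es$.

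\begin{definition}
Let $E$ be the set of all pairs $f=(m_f,a_f)$, with $m_f\colon N\to S$ and $a_f\colon N\times J\to S$, such that
\begin{equation}\label{E:mask}
a_f(w,j)\wedge a_f(w',j')\le m_f(u),\quad\text{whenever }w<w'\le u\text{ and }j,j'\in J.
\end{equation}
Ordered pointwise, $E$ is a bounded lattice. Meets are pointwise. The join of $f$ and $g$ is $(m,a)$, where $a=a_f\vee a_g$ and
\begin{equation}\label{E:join}
m(u)=m_f(u)\vee m_g(u)\vee\bigvee_{w<w'\le u,\ j,j'\in J}\bigl(a(w,j)\wedge a(w',j')\bigr).
\end{equation}
We add the following isotone operations, for $\gamma\in\Gamma$ and $j\in J$:
\begin{align*}
\sh_\gamma(f)&=(u\mapsto m_f(u\gamma),\ 0),\\
\rd_{\gamma,j}(f)&=(u\mapsto a_f(u\gamma,j),\ 0),\\
\ext(f)&=(1,\ (w,j')\mapsto m_f(w)),\\
\pop(f,g)&=\Bigl(u\mapsto m_f(u)\vee\bigvee_{w\le u,\ j'\in J}\bigl(a_f(w,j')\wedge R_{w,j'}(g)\bigr),\ 0\Bigr).
\end{align*}
Here $R_{\es,j}(g)=\rho_j(m_g(\es))$, and $R_{w,j}(g)=m_g(w^-o)$ for $w\ne\es$.
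\end{definition}

Put $e=\ext(0)=(1,0)$. Joins in $\dnw e$ are pointwise, $\ext(e)=1$, and $\pop(f,0)=(m_f,0)$. The group $\Aut M_3$ acts on the algebra $E$ by automorphisms: it acts on all values through $S$, and it permutes the indices $j$ at the root only.

A pair $(w,j)$ is \emph{idle} for $f$ if $a_f(w,j)\le m_f(u)$ for all $u\ge w$. The next lemma follows by inspection of the formulas.

\begin{lemma}\label{L:idle}
The elements for which $(w,j)$ is idle form a subalgebra of $E$. For arguments in this subalgebra, the joinands involving $(w,j)$ may be deleted from~\eqref{E:join} and from the definition of $\pop$.
\end{lemma}

Fix a set $X$ of cardinality $2^{\aleph_0}$, and maps $\lambda_n\colon X\to A\cup\set{\bot}$, for $n<\omega$, as in (F3). For $u\in N$ put $\lambda_u=\lambda_n$, where $n$ is the length of the final run of letters $\sharp$ in $u$. With the convention $r(\bot)=\mathrm{id}$, define $\varphi_{x,u}\in\Phi$, for $x\in X$, by
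\[
\varphi_{x,\es}=\mathrm{id},\qquad\varphi_{x,u\sharp}=\varphi_{x,u},\qquad\varphi_{x,ur}=r(\lambda_u(x))\circ\varphi_{x,u}\quad(r\in\Phi^A).
\]
For $\eps\in\set{0,1}\subseteq M_3$, let $[\eps:D]$ be $1$ if $\fr_\eps\in D$, and $0$ otherwise.

\begin{definition}
Let $v\colon X\to M_3$, let $x\in X$, let $D$ be a lower subset of $\Sigma$, and let $i\in\set{1,2,3,4}$. We put
\[
\sz_{x,D}^v=\bigl(u\mapsto[v(x):\varphi_{x,u}^{-1}D],\ 0\bigr),\qquad
\sg_{x,i}^v=\bigl(u\mapsto[v(x):\varphi_{x,u}^{-1}(\dnw i-\set{i})],\ a\bigr),
\]
where $a$ vanishes except in the two following cases.
\begin{enumerate}
\item If $v(x)=k\in A$, then $a(\es,(k,\tau(i)))=[k:\dnw i]$.
\item If $w$ ends with a letter of $\Phi^A$, $\lambda_{w^-}(x)=k\in A$, and $\varphi_{x,w^-}=\mathrm{id}$, then $a(w,(k,\tau(i)))=[v(x):\Sigma_{\fr}\cap\varphi_{x,w}^{-1}(\dnw i)]$.
\end{enumerate}
For $j\in J$, let $\sd_j=(0,a)$, where $a$ is $1$ at $(\es,j)$ and $0$ elsewhere.
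\end{definition}

The pair $\sg_{x,i}^v$ satisfies~\eqref{E:mask}. Indeed, if $w<w'$ and $a(w',j')\ne0$, then $\varphi_{x,w}=\mathrm{id}$. So $a(w,j)\wedge a(w',j')\le[v(x):\dnw i\cap\Sigma_{\fr}]$, and~\eqref{E:strict} applies.

For $Z\subseteq X$, a \emph{$Z$-term} is a term built from the symbols $\sz_{x,D}$ and $\sg_{x,i}$, with $x\in Z$, by the operations of $E$. An \emph{extended $Z$-term} may also contain the $\sd_j$. The value $\tm^v\in E$ of such a term depends only on $v\res Z$. For a $Z$-term, $\tm^{\alpha v}=\alpha\tm^v$ for all $\alpha\in\Aut M_3$.

If $p\colon X\to\two$, the functions in $\tm^p$ take their values in $\set{0,1}$. Put $\sigma_x^p(u)=\varphi_{x,u}(\fr_{p(x)})$, a state of type $p(x)$. The first component of $\sg_{x,i}^p$ is the truth value of $\sigma_x^p(u)<i$. Its second component is $1$ at $(w,j)$ if and only if
\begin{equation}\label{E:active}
w\text{ ends in }\Phi^A,\quad j=(\lambda_{w^-}(x),\tau(i)),\quad\sigma_x^p(w^-)\text{ is free},\quad\sigma_x^p(w)\le i.
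\end{equation}
By~\eqref{E:strict}, it follows that
\begin{equation}\label{E:nonidle}
(w,j)\text{ is idle for }\sg_{x,i}^p\text{ unless }\sigma_x^p(w)=i\text{ and }j=(\lambda_{w^-}(x),p(x)).
\end{equation}

\begin{lemma}\label{L:copy}
Let $p\colon X\to\two$, let $\tm$ be a $Z$-term, and put $(m,a)=\tm^p$.
\begin{enumerate}
\item Suppose that $w$ ends in $\Phi^A$ and that $\sigma_x^p(w)$ is free for all $x\in Z$. Then $m(wu)=m(u)$ for all $u$, and $a(wu,j)=a(u,j)$ for all $u\ne\es$ and all $j$.
\item The equality $a(\es,j)=a(o,U)$ holds for all $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are proved by induction on $\tm$. Statement (1) holds for the generators, as $\lambda_{wu}=\lambda_u$ and $\sigma_x^p(wu)=\sigma_x^p(u)$. By~\eqref{E:nonidle}, every $(w',j)$ with $w'\le w$ is idle for the values of all $Z$-terms. After deleting the corresponding joinands (Lemma~\ref{L:idle}), every operation is computed at $wu$ and at $u$ by the same formula. In (2), both sides vanish for the generators. The only operation that needs attention is $\ext$, and there we use $m(\es)=m(o)$, which follows from~(1).
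\end{proof}

A map to $M_3$ is \emph{full} if its range contains $A$. Let $\Omega$ be the set of all maps $X\to M_3$ that are two-valued or full. For $v\in\Omega$, let $B_v$ be the subalgebra of $E$ formed by the values $\tm^v$ of all $X$-terms if $v$ is two-valued, and of all extended $X$-terms if $v$ is full.

\begin{lemma}\label{L:fibers}
The algebra $B_v$ is simple, for every $v\in\Omega$.
\end{lemma}

\begin{proof}
Let $\equiv$ be a congruence that identifies two distinct elements $f$ and $f'$. It suffices to show that $0\equiv e$, for then $e=\ext(0)\equiv\ext(e)=1$. If $m_f\ne m_{f'}$, or if $a_f$ and $a_{f'}$ differ outside the root, then the operations $\rd$ and $\sh$ yield
\begin{equation}\label{E:root}
h\equiv h'\quad\text{with}\quad m_h(\es)\ne m_{h'}(\es).
\end{equation}

Let $v$ be full. If $a_f(\es,j)\ne a_{f'}(\es,j)$, we obtain~\eqref{E:root} by applying $y\mapsto\pop(y\wedge\sd_j,1)$. So~\eqref{E:root} holds in all cases, say with $Y=m_{h'}(\es)\not\le m_h(\es)$. Then $0=\pop(\sd_Y,h)\equiv\pop(\sd_Y,h')=e$.

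Now let $v=p$ be two-valued. By Lemma~\ref{L:copy}(2) we again obtain~\eqref{E:root}, say with $m_h(\es)=0$ and $m_{h'}(\es)=1$. Both elements are values of $Z$-terms, for some finite $Z$. Consider the finitely many congruent pairs
\[
(\sh_oh,\ \sh_oh'),\qquad\bigl(\pop(\sg_{x,i}^p,h),\ \pop(\sg_{x,i}^p,h')\bigr)\quad(x\in Z,\ 1\le i\le4).
\]
Their members lie in $\dnw e$, and we view them as elements of $\two^N$. We claim that at every node $u$, one of these pairs takes the value $(0,1)$.

If $\sigma_x^p(u)$ is free for all $x\in Z$, then the first pair does, by Lemma~\ref{L:copy}(1) for the node $uo$. Otherwise let $w$ be the shortest prefix of $u$ such that $i=\sigma_x^p(w)$ is not free for some $x\in Z$. Then $\sigma_x^p(u)=i$, so the first component of $\sg_{x,i}^p$ vanishes at $u$. No free state of type $\tau(i)$ is below $i$, so $w$ is the only prefix of $u$ that satisfies~\eqref{E:active}. The pair indexed by $(x,i)$ therefore takes the value $(m_h(w^-o),m_{h'}(w^-o))$ at $u$. By Lemma~\ref{L:copy}(1), this value is $(0,1)$.

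The members of our pairs, together with $0$ and $e$, generate a finite sublattice of $\two^N$. Each of its maximal congruences is the kernel of the evaluation at some node. By the claim, none of them contains all our pairs. Hence $0\equiv e$.
\end{proof}

\section{Liftings}\label{S:lift}

The following lemma shows that, when a valuation misses an atom, the values of terms decompose in the same way as the four-element Boolean lattice.

\begin{lemma}\label{L:face}
Let $Z\subseteq X$ be finite, let $k\ne l$ in $A$, and let $v\colon X\to M_3$ map $Z$ into $\set{0,k,l,1}$. Define $p_k\colon X\to\two$ by $p_k(x)=1$ if and only if $v(x)\ge k$, and define $p_l$ likewise. Then, for all $Z$-terms $\tm_1$ and $\tm_2$,
\[
\tm_1^v=\tm_2^v\quad\Longleftrightarrow\quad\tm_1^{p_k}=\tm_2^{p_k}\text{ and }\tm_1^{p_l}=\tm_2^{p_l}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:cells}(1), the functions in $\tm^v$ take their values in $S_{kl}$, for every $Z$-term $\tm$. Choose $n$ such that, for $x\in Z$, we have $\lambda_n(x)=v(x)$ if $v(x)\in A$, and $\lambda_n(x)=\bot$ otherwise.

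Let $c$ be a cell. Let $p_c$ be $p_k$ or $p_l$, according to the leading atom of $c$. Every state $\sigma$ equals $\varphi(\fr_{\tau(\sigma)})$ for a unique $\varphi\in\Phi$. Let $r_c\in\Phi^A$ send $k$ and $l$ to the maps that correspond in this way to $\st_k(c)$ and $\st_l(c)$, and the third atom to $\mathrm{id}$. Put $w_c=\sharp^nr_c$. For $x\in Z$ and $w\in N$ we have $\lambda_{w_cw}=\lambda_w$ and, by (U1),
\begin{equation}\label{E:states}
\sigma_x^{p_c}(w_cw)=\begin{cases}\varphi_{x,w}(\st_{v(x)}(c))&\text{if }v(x)\in A,\\ \varphi_{x,w}(\fr_{v(x)})&\text{if }v(x)\in\set{0,1}.\end{cases}
\end{equation}
We prove by induction on $\tm$ that, for all cells $c$, all $w\in N$, and all $j\in J$,
\begin{equation}\label{E:cell}
\begin{aligned}
c\in m_{\tm^v}(w)&\ \Longleftrightarrow\ m_{\tm^{p_c}}(w_cw)=1,\\
c\in a_{\tm^v}(w,j)&\ \Longleftrightarrow\ a_{\tm^{p_c}}(w_cw,j)=1.
\end{aligned}
\end{equation}
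For the generators this follows from~\eqref{E:states} and~\eqref{E:active}. Note here that $\sigma_x^{p_c}(w_c^-)$ is always free, and that $\varphi(\sigma)$ is free exactly when $\varphi=\mathrm{id}$ and $\sigma$ is free. The cases of the bounds, $\wedge$, $\sh$, $\rd$, and $\ext$ are clear.

By~\eqref{E:nonidle}, all pairs $(w',j)$ with $w'<w_c$ are idle for the values of $Z$-terms at $p_c$, so we delete the corresponding joinands. The case of $\vee$ then follows from Lemma~\ref{L:cells}(2).

For $\pop(\tm,\tm')$, the joinands indexed by $(w,j)$ and $(w_cw,j)$ correspond to each other when $w\ne\es$. It remains to compare
\[
a_{\tm^v}(\es,j)\wedge\rho_j(m_{\tm'^v}(\es))\qquad\text{with}\qquad a_{\tm^{p_c}}(w_c,j)\wedge m_{\tm'^{p_c}}(\sharp^no).
\]
Suppose that $j=(k',\tau(\st_{k'}(c)))$ for some $k'\in\set{k,l}$. By (U4), there is a free cell $c'$ with the same leading atom as $c$. Then $p_{c'}=p_c$ and $w_{c'}=\sharp^no$. By Lemma~\ref{L:cells}(3) and the induction hypothesis at $c'$, the two second meetands are equal. The first meetands correspond by the induction hypothesis at $c$.

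For any other $j$, the pair $(w_c,j)$ is idle for $\tm^{p_c}$, by~\eqref{E:nonidle}. So the joinand on the right is absorbed by $m_{\tm^{p_c}}$. By the induction hypothesis, if $c$ belongs to the joinand on the left, then $c\in m_{\tm^v}(w)$ for all $w$. So that joinand is irrelevant too, and~\eqref{E:cell} is proved.

The implication from right to left in the lemma follows from~\eqref{E:cell} and Lemma~\ref{L:cells}(2). Conversely, let $\tm_1^v=\tm_2^v$, and let $c$ be a free cell. By~\eqref{E:cell}, the elements $\tm_1^{p_c}$ and $\tm_2^{p_c}$ agree at all nodes extending $w_c=\sharp^no$. By Lemma~\ref{L:copy}, they are equal. By (U4), $p_c$ can be either of $p_k$ and $p_l$.
\end{proof}

\begin{definition}
Let $Z\subseteq X$ be finite. An element $b\in E^\Omega$ is \emph{$Z$-defined} if the following statements hold.
\begin{enumerate}
\item There is a $Z$-term $\tm$ such that $b(v)=\tm^v$ whenever $v\res Z$ is not full.
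\item For each full $u\colon Z\to M_3$ there is an extended $Z$-term $\tm_u$ such that $b(v)=\tm_u^v$ whenever $v\res Z=u$.
\item The equality $b(\alpha v)=\alpha b(v)$ holds for all $\alpha\in\Aut M_3$ and all $v\in\Omega$.
\end{enumerate}
We denote by $B$ the set of all elements that are $Z$-defined for some finite $Z$.
\end{definition}

These conditions persist when $Z$ is enlarged, so $B$ is a subalgebra of $E^\Omega$. The group $\Aut M_3$ acts freely on the full maps $Z\to M_3$. So, for one full $u$, we may prescribe $\tm_u$ arbitrarily, extend by (3) to the orbit of $u$, and use $0$ elsewhere. It follows that the projection at $v$ maps $B$ onto $B_v$, for each $v\in\Omega$. By Lemma~\ref{L:fibers}, its kernel $\theta_v$ is a maximal congruence.

\begin{theorem}\label{T:lift}
Let $F$ be the free algebra of $\cM_3^{0,1}$ on $X$. Then $\Con B\cong\Con F$.
\end{theorem}

\begin{proof}
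The completely meet-irreducible congruences of $F$ are the $\ker v$, for $v\in\Omega$. We first show that every completely meet-irreducible congruence $\theta$ of $B$ is some $\theta_v$. By J\'onsson's Lemma, $\theta$ contains the congruence $\theta_{\mathfrak U}$ of equality almost everywhere, for some ultrafilter $\mathfrak U$ on $\Omega$. Let $v\in M_3^X$ be the limit of $\mathfrak U$. If $v$ is full, then $\theta_{\mathfrak U}=\theta_v$. Otherwise Lemma~\ref{L:face} gives $\theta_{\mathfrak U}=\theta_{p_k}\cap\theta_{p_l}$, for suitable $k$ and $l$. By distributivity and maximality, $\theta$ is one of $\theta_v$, $\theta_{p_k}$, and $\theta_{p_l}$.

It now suffices to prove that, for $V\subseteq\Omega$ and $v_0\in\Omega$,
\begin{equation}\label{E:hull}
\bigcap_{v\in V}\ker v\subseteq\ker v_0\quad\Longleftrightarrow\quad\bigcap_{v\in V}\theta_v\subseteq\theta_{v_0}.
\end{equation}
We consider only nonempty finite $Z\subseteq X$, with $v_0\res Z$ full if $v_0$ is full. Say that $v$ \emph{dominates $v_0$ on $Z$} if $\ker(v\res Z)\subseteq\ker(v_0\res Z)$ in the free algebra on $Z$. If $v_0$ is full, this means that $v\res Z$ is in the orbit of $v_0\res Z$. If $v_0$ is two-valued, it means that $v\res Z$ is not full and that $v_0$ agrees on $Z$ with $p_k$ or $p_l$, in the notation of Lemma~\ref{L:face}. The free algebra on $Z$ is finite and congruence-distributive. So the left hand side of~\eqref{E:hull} holds if and only if, for each $Z$, some $v\in V$ dominates $v_0$ on $Z$.

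If $v$ dominates $v_0$ on $Z$, then any two $Z$-defined elements that agree at $v$ also agree at $v_0$, by (2) and (3) or by Lemma~\ref{L:face}. This proves one implication.

For the other, it is enough to find, for each $Z$, two elements of $B$ that differ exactly at the valuations dominating $v_0$ on $Z$. If $v_0$ is full, take $0$ and the element that is $1$ at those valuations and $0$ elsewhere. If $v_0$ is two-valued, put $D_x=\dnw\fr_{v_0(x)}$, $D'_x=D_x-\set{\fr_{v_0(x)}}$, and
\[
\tm_1=\bigwedge_{x\in Z}\sz_{x,D_x},\qquad\tm_2=\tm_1\wedge\bigvee_{x\in Z}\sz_{x,D'_x}.
\]
For two-valued $p$, the values $\tm_1^p$ and $\tm_2^p$ differ at $u$ if and only if $\sigma_x^p(u)=\fr_{v_0(x)}$ for all $x\in Z$. Such a node exists if and only if $p\res Z=v_0\res Z$. Consider the two elements given by $\tm_1$ and $\tm_2$ where $v\res Z$ is not full, and by $0$ elsewhere. By Lemma~\ref{L:face}, they are as required.
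\end{proof}

\section{From operators to lattices}\label{S:T}

In this section $G$ is any algebra in the variety generated by $E$, and $G_0$ is its ideal $\dnw e$. Let $h_1,\dots,h_r\colon G\times G_0\to G_0$ list the maps that send $(g,y)$ to $\sh_\gamma(y)$, to $\rd_{\gamma,j}(g)$, and to $\pop(g,y)$. They all vanish at $(0,0)$. For $\vec t=(t_0,\dots,t_{r+1})$ in $G_0$ and $g\in G$, put
\[
\psi(\vec t,g)=\bigl(t_0\wedge(t_1\vee\dots\vee t_{r+1})\bigr)\vee\bigvee_{i=1}^r\bigl(t_i\wedge h_i(g,t_{r+1})\bigr).
\]
The map $\psi$ is isotone, and it vanishes if at most one of its arguments is nonzero.

\begin{definition}
Let $T(G)$ be the set of all tuples $(s,s',p,p',q,q',\vec t,g)$, with $g\in G$ and all other coordinates in $G_0$, that satisfy the inequalities
\begin{gather*}
t_1\wedge t_2\le g,\qquad\psi(\vec t,g)\le q\wedge q',\qquad q\wedge q'\le s\wedge s',\\
p\vee p'\le s\vee s',\qquad t_i\le p\vee p'\ \ (0\le i\le r+1),\qquad g\le\ext(p\vee p'),
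\end{gather*}
and for which either $(\vec t,g)=0$ or $s=s'=e$. We order $T(G)$ componentwise.
\end{definition}

The solutions of the inequalities form a bounded lattice, with the following operations.
\begin{itemize}
\item \emph{Join.} Take the componentwise join. Then, in this order, join $t_1\wedge t_2$ to $g$; join $\psi(\vec t,g)$ to $q$ and $q'$; join $q\wedge q'$ to $s$ and $s'$.
\item \emph{Meet.} Take the componentwise meet. Then, in this order, meet $p$ and $p'$ with $s\vee s'$; meet each $t_i$ with $p\vee p'$; meet $g$ with $\ext(p\vee p')$.
\end{itemize}
To check that the results are solutions, note that $t_1\wedge t_2\le e=\ext(0)$. The condition $(\vec t,g)=0$ defines an ideal of this lattice, and $s=s'=e$ defines a filter. So their union $T(G)$ is a $0,1$-sublattice.

\begin{proposition}\label{P:ConT}
The lattices $\Con T(G)$ and $\Con G$ are isomorphic.
\end{proposition}

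\begin{proof}
For a coordinate $c$, let $\iota_c(y)$ be the tuple with $y$ in position $c$ and $0$ elsewhere, with two exceptions: $s=s'=e$ unless $c\in\set{s,s'}$, and $p=p'=e$ if $c$ is $g$ or some $t_i$. Each $\iota_c$ is a lattice embedding into $T(G)$. If $\top$ denotes the largest possible value of the coordinate $c$, then
\begin{equation}\label{E:extract}
(x\wedge\iota_c(\top))\vee\iota_c(0)=\iota_c(x_c),\quad\text{for all }x\in T(G).
\end{equation}

Let $\theta\in\Con T(G)$, and let $\theta_c$ be its inverse image under $\iota_c$. By~\eqref{E:extract}, $\theta$-congruent tuples have $\theta_c$-congruent $c$-coordinates. We apply this to four polynomials.
\begin{enumerate}
\item Let $y$ (resp., $y'$) have $q=e$ (resp., $q'=e$) and all other coordinates $0$. Then $(\iota_q(a)\wedge y)\vee y'$ has $s=s'=a$.
\item Let $y$ (resp., $y'$) have $s=p=p'=e$ (resp., $s'=p=p'=e$) and all other coordinates $0$. Then $(\iota_s(a)\vee y')\wedge y$ has $p=p'=a$.
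\item Let $y$ (resp., $y'$) have $p'=0$ (resp., $p=0$) and all other coordinates maximal. Then $(\iota_p(a)\vee y')\wedge y$ has $t_i=a$ for all $i$, and $g=\ext(a)$.
\item The tuple $\iota_g(b)\vee\bigvee_i\iota_{t_i}(a_i)$ has $g=b\vee(a_1\wedge a_2)$ and $q=q'=\psi(\vec a,g)$.
\end{enumerate}
Items (1)--(3) remain true with primed and unprimed letters exchanged. In (4), each $a_i$ can be obtained as the value of $q$, by taking $b=0$, one of $a_0,a_1$ equal to $e$, and the remaining arguments equal to $0$. Hence all $\theta_c$ with $c\ne g$ are equal to one congruence $\theta_0$ of $G_0$.

By (4) with $a_2=e$, we have $\theta_0\subseteq\theta_g$. By (4) with $a_i=e$, the map $h_i$ sends arguments congruent modulo $(\theta_g,\theta_0)$ to values congruent modulo $\theta_0$. As $\pop(b,0)=b$ on $G_0$, the restriction of $\theta_g$ to $G_0$ is $\theta_0$. By (3), $\ext$ sends $\theta_0$ into $\theta_g$. The operations $\sh_\gamma$, $\ext$, and $\pop(b,-)$ take the same value at $y$ and at $\pop(y,0)\in G_0$. Therefore $\theta_g$ is a congruence of the algebra $G$.

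Conversely, each congruence of $G$ induces, componentwise, a congruence of $T(G)$, because the operations of $T(G)$ are given by terms. It remains to check that two tuples $x$ and $y$ that are componentwise $\theta_g$-congruent are $\theta$-congruent. We may assume that $x\le y$. We can pass from $x$ to $y$ inside $T(G)$ by raising one coordinate at a time, in the order $s,s',p,p',q,q',g,\vec t$. So we may assume that they differ in one coordinate $c$ only. Then $x=x\vee(y\wedge\iota_c(x_c))$ and $y=x\vee(y\wedge\iota_c(y_c))$, so $(x,y)\in\theta$.
\end{proof}

From now on, $\cW$ denotes the variety of lattices generated by $T(E)$. The construction $T$ commutes with ultrapowers. By J\'onsson's Lemma, every simple member of $\cW$ is thus a homomorphic image of a sublattice of $T(E^*)$, for some ultrapower $E^*$ of $E$.

\begin{proposition}\label{P:noM3}
The lattice $M_3$ does not belong to $\cW$.
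\end{proposition}

\begin{proof}
By Lemma~\ref{L:Sfree} and J\'onsson's Lemma, all members of the variety generated by $S$ omit $M_3$. The map $f\mapsto a_f$ is a lattice homomorphism on $E^*$. Its range and the classes of its kernel embed into ultrapowers of powers of $S$. So $E^*$ omits $M_3$, by Lemma~\ref{L:free}(1).

On the ideal $(\vec t,g)=0$ of $T(E^*)$, the projection to $(q,q')$ is a homomorphism. On each class of its kernel, so is the projection to $(s,s')$. Each class of the latter embeds into $(E^*)^2$ by $(p,p')$. On the filter $s=s'=e$, the same applies to the successive projections to $(p,p')$, $\vec t$, $g$, and $(q,q')$. By Lemma~\ref{L:free}, $T(E^*)$ omits $M_3$.
\end{proof}

\section{The simple members of $\cW$}\label{S:simple}

The purpose of the inequality~\eqref{E:mask} is the following result. It ensures that finitely many elements can send a computation back towards the root only finitely often.

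\begin{theorem}\label{T:small}
Every simple member of $\cW$ has at most $2^{\aleph_0}$ elements.
\end{theorem}

\begin{proof}
Suppose that $Q\in\cW$ is simple and $\card Q>2^{\aleph_0}$. Fix a nontrivial interval $I=[a,b]$ of $Q$. Write each two-element subset of $Q$ as $\set{y,y'}$ with $y\not\le y'$, and put $I(y,y')=[y\wedge y',y]$. By (F2) and (F4), there are an integer $n$ and an infinite $H\subseteq Q$ such that $I$ and $I(y,y')$ $n$-control each other, for all pairs from $H$.

Let $H_0\subseteq H$ be finite. We shall bound $\card H_0$ in terms of $n$, which is a contradiction. Let $Q_0$ be a finitely generated sublattice of $Q$ that contains $H_0$, $a$, $b$, and the parameters of all translations involved for the pairs from $H_0$. There are an ultrapower $E^*$, a finitely generated sublattice $C$ of $T(E^*)$, and a surjective homomorphism $\pi\colon C\to Q_0$.

Let $N^*$ be the corresponding ultrapower of $N$, whose elements we again call nodes. Taking a further ultrapower, we may assume that the structure formed by $E^*$ and $N^*$ is $\aleph_1$-saturated. Since $S$, $J$, and $\Gamma$ are finite, the elements of $E^*$ are pairs of $S$-valued functions on $N^*$ and $N^*\times J$, and all formulas of Section~\ref{S:tree} for the operations remain valid. For $x\in C$ and $u\in N^*$, let $x(u)$ be the list of all values of the coordinates of $x$ at $u$. It belongs to a fixed finite power of $S$. The order of $C$ is pointwise, and the description of meets in Section~\ref{S:T} shows that
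\begin{equation}\label{E:meetlocal}
(x\wedge y)(u)\text{ is determined by }x(u)\text{ and }y(u).
\end{equation}

\emph{Step 1: locality.} Call a node $w$ \emph{busy} if some $(w,j)$ is not idle for the last coordinate of some generator of $C$. If $w'<w$ and $a_f(w',-)=a_f(w,-)$, then~\eqref{E:mask} shows that all $(w,j)$ are idle for $f$. Hence every node has only finitely many busy prefixes.

A \emph{move} leads from $u$ to $u$ itself, to a child of $u$, or to $w$ or $w^-o$ for a busy prefix $w$ of $u$. So only finitely many moves start from a given node. By Lemma~\ref{L:idle}, if $w$ is not busy, then all $(w,j)$ are idle for the last coordinates of all elements of $C$. It follows that, for $x,y\in C$, the value $(x\vee y)(u)$ is determined by the values of $x$ and $y$ within one move from $u$.

\emph{Step 2: tests.} A function on a subset of $C$ is \emph{invariant} if it factors through $\pi$. A \emph{test at $u$} is an interval $[c,d]$ of $C$ on which $x\mapsto x(u)$ is invariant, and such that $c(u)\ne d(u)$. The test is \emph{over} an interval of $Q$ if $\pi$ maps it into that interval. We first prove the following.
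\begin{quote}
$(*)$ Let $\chi$ be an invariant function on $C$ such that $\chi(x)$ is determined by $x\res K$, for a finite $K\subseteq N^*$. If $c\le d$ and $\chi(c)\ne\chi(d)$, then $[c,d]$ contains a test at some node of $K$.
\end{quote}
Among the subintervals $[c',d']$ with $\chi(c')\ne\chi(d')$, choose one for which $[c'\res K,d'\res K]$ is minimal under inclusion. Let $x\in[c',d']$. If $\chi(x)\ne\chi(c')$, then $x\res K=d'\res K$ by minimality. Otherwise $\chi(x)\ne\chi(d')$, so $x\res K=c'\res K$. Thus $x\res K$ is invariant on $[c',d']$. As $c'\res K\ne d'\res K$, this proves $(*)$.

Put $\ell=n+2$. Tests propagate in the following way.
\begin{quote}
$(**)$ Suppose that there is a test at $u$ over an interval $I'$ of $Q_0$, that $x\le x'$ in $C$, and that $[\pi x,\pi x']$ $n$-controls $I'$ in $Q_0$. Then $[x,x']$ contains a test at a node within $\ell$ moves from $u$.
\end{quote}
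Indeed, let $[c,d]$ be the given test. The function $\chi_0(y)=((y\vee c)\wedge d)(u)$ is invariant on $C$, and the induced function on $Q_0$ separates the endpoints of $I'$. So it separates two consecutive members of the chain in (F4). Lifting the corresponding translation to a translation $P$ of $C$, we get $\chi_0(Px)\ne\chi_0(Px')$. By Step~1, $\chi_0\circ P$ is determined by the values within $\ell$ moves from $u$. Now apply $(*)$.

\emph{Step 3: there is a test over $I$.} Let $F$ be a filter of $Q_0$, maximal subject to $b\in F$ and $a\notin F$. If $\pi d\in F$ and $\pi c\le a$, then the set $\setm{u}{d(u)\not\le c(u)}$ is nonempty. These countably many sets form a downward directed family. By saturation, they have a common element $u_0$.

Choose $d_0\in\pi^{-1}F$ with $d_0(u_0)$ least. If $\pi x\in F$, then $(x\wedge d_0)(u_0)=d_0(u_0)$. If $\pi x\notin F$, then by maximality there is $d\le d_0$ in $\pi^{-1}F$ with $\pi(x\wedge d)\le a$. Then $d(u_0)=d_0(u_0)$, and~\eqref{E:meetlocal} gives $(x\wedge d_0)(u_0)=(x\wedge d)(u_0)\ne d_0(u_0)$. So the characteristic function of $\pi^{-1}F$ is determined by the value at $u_0$. By $(*)$, there is a test at $u_0$ over $I$.

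\emph{Step 4: moving as close to the root as possible.} Say that $u$ has \emph{depth at most $k$ under $t$} if $u=t\gamma_1\cdots\gamma_i$, with $i\le k$ and $\gamma_1,\dots,\gamma_i\in\Gamma$. Consider the finite chain
\[
\Lambda=\set{u_0}\cup\setm{w^-}{w\le u_0,\ w\text{ busy}}.
\]
Let $t\in\Lambda$. A move increases the depth under $t$ by at most one, unless it uses a busy node $w$ with $w^-<t$. In that case $w^-\in\Lambda$, and the move ends at depth at most one under $w^-$. Hence $i$ moves, starting at depth at most $k$ under $t$, end either at depth at most $k+i$ under $t$, or at depth at most $i$ under a smaller element of $\Lambda$.

By Step~3, there is a least $t\in\Lambda$ such that some node $u$ of depth at most $2\ell$ under $t$ carries a test over $I$. Choose $\tilde y\in\pi^{-1}(y)$ for each $y\in H_0$, and consider a pair $\set{y,y'}$ from $H_0$, written as above. By $(**)$, the interval $[\tilde y\wedge\tilde y',\tilde y]$ contains a test at a node $u'$ within $\ell$ moves from $u$. By $(**)$ again, there is a test over $I$ within $\ell$ moves from $u'$.

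If $u'$ had depth at most $\ell$ under an element of $\Lambda$ smaller than $t$, this last test would contradict the choice of $t$. So $u'$ has depth at most $3\ell$ under $t$. Moreover $(\tilde y\wedge\tilde y')(u')\ne\tilde y(u')$, so $\tilde y(u')\ne\tilde y'(u')$ by~\eqref{E:meetlocal}.

Thus the elements $\tilde y$, for $y\in H_0$, have pairwise distinct restrictions to the set of nodes of depth at most $3\ell$ under $t$. This set has at most $(\card\Gamma)^{3\ell+1}$ elements, which gives the required bound on $\card H_0$.
\end{proof}

\section{A pair of varieties with critical point $(2^{\aleph_0})^+$}

\begin{theorem}\label{T:main}
The variety $\cW$ generated by the lattice $T(E)$ does not contain $M_3$, its simple members have at most $2^{\aleph_0}$ elements, and
\[
\crit{\cM_3^{0,1}}{\cW^{0,1}}=\crit{\cM_3^{0,1}}{\cW}=(2^{\aleph_0})^+.
\]
\end{theorem}

\begin{proof}
The first two statements are Proposition~\ref{P:noM3} and Theorem~\ref{T:small}. As $M_3$ is self-dual, Theorem~\ref{T:upper}, with $\lambda=2^{\aleph_0}$, shows that both critical points are at most $(2^{\aleph_0})^+$.

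Let $K\in\cM_3^{0,1}$ with $\card\Conc K\le2^{\aleph_0}$. By a L\"owenheim--Skolem argument \cite[Lemma~3.6]{G1}, $K$ has a subalgebra of cardinality at most $2^{\aleph_0}$ with the same congruence lattice. So we may assume that $K$ is a quotient of the free algebra $F$ of $\cM_3^{0,1}$ on $X$. As $B$ is a subalgebra of $E^\Omega$, the bounded lattice $T(B)$ embeds into $T(E)^\Omega$, so it belongs to $\cW^{0,1}$. By Proposition~\ref{P:ConT} and Theorem~\ref{T:lift},
\[
\Con T(B)\cong\Con B\cong\Con F.
\]
Hence some quotient of $T(B)$ is a lifting of $\Conc K$.
\end{proof}

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item The Continuum Hypothesis holds.
\item For all lattice varieties $\cV_1$ and $\cV_2$ such that the simple members of $\cV_2$ have at most $2^{\aleph_0}$ elements, $\crit{\cV_1^{0,1}}{\cV_2^{0,1}}$ is at most $\aleph_2$ or equal to $\infty$.
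\end{enumerate}
\end{corollary}

\begin{proof}
A lattice and its dual have the same congruences, so (1) implies (2) by Theorem~\ref{T:upper}. The converse follows from Theorem~\ref{T:main}.
\end{proof}

By the classical results of Cohen and Solovay, $2^{\aleph_0}$ can be any $\aleph_n$ with $n\ge1$, and it can be $\aleph_{\omega+1}$. We obtain the following.

\begin{corollary}
Let $n\ge3$. If ZFC is consistent, then it is consistent with ZFC that two varieties of bounded lattices have critical point $\aleph_n$. The same holds for $\aleph_{\omega+2}$.
\end{corollary}

\section{Conclusion}

The hypothesis on prime intervals in~\cite{G2} cannot be removed in ZFC, and a critical point between varieties of bounded lattices may depend on cardinal arithmetic.

Two questions remain. We have not lifted the unbounded free lattice of $\cM_3$ on $2^{\aleph_0}$ generators, whose largest congruence is not compact. So for $\crit{\cM_3}{\cW}$ we only know the upper bound $(2^{\aleph_0})^+$. We also do not know whether a critical point between lattice varieties can exceed $\aleph_2$, without being $\infty$, when the Continuum Hypothesis holds.

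\end{document}
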